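\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\ovr}{\overrightarrow}

\title{A Short Route from Tutte's Decomposition to the Series Counting Labelled Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
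\maketitle

\begin{abstract}
Chapuy, Fusy, Kang and Shoilekova gave a grammar that expresses a family of graphs, stable under Tutte's decomposition, in terms of its 3-connected members. They deduced that an analytic specification passes from the 3-connected subfamily to the whole family, and they obtained one for labelled planar graphs, recovering a result of Gim\'enez and Noy. We give short proofs of these statements.

The main simplification concerns planar graphs. A single parameter, read off from the root-edge equation for 2-connected maps, reduces the enumeration of unrooted 3-connected planar graphs to taking the logarithmic derivative of a product of four factors. No counting formula for maps is assumed, and every calculation can be done by hand. The grammar comes from a bicoloured tree, in one argument for simple graphs and multigraphs, pointed or not.
\end{abstract}

\section{Introduction}

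Labelled planar graphs are counted by splitting them into connected, 2-connected and finally 3-connected pieces, which by Whitney's theorem are essentially maps. Recursive decompositions naturally count \emph{rooted} objects, and the difficulty is to remove the root. The main result of Chapuy, Fusy, Kang and Shoilekova~\cite{CFKS} deals with this difficulty in three parts:
\begin{enumerate}
\item a grammar, valid for labelled and unlabelled structures, expresses any stable family of graphs in terms of its 3-connected subfamily;
\item if the series of the subfamily is analytically specified, so is that of the family;
\item the series of labelled planar graphs is analytically specified, with explicit expressions for the 3-connected ones.
\end{enumerate}
In this article we prove all three parts (Theorems~\ref{thm:grammar}, \ref{thm:transfer} and~\ref{thm:planar}, and Proposition~\ref{prop:G3}).

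Most of the work in~\cite{CFKS} goes into the third part. Vertex-pointed maps are counted with the bijection of Bouttier, Di Francesco and Guitter, using Motzkin paths and the dissymmetry theorem. Two further dissymmetry arguments and two changes of algebraic variables lead down to vertex-pointed 3-connected maps. Duality and Euler's relation then remove the marked vertex. The earlier proof by Gim\'enez and Noy~\cite{GN} starts from the formula of Mullin and Schellenberg~\cite{MS} for rooted 3-connected maps and integrates it by computer algebra, after a substitution involving a square root. They record Flajolet's observation that the underlying curve has genus zero, so that some rational parameter must exist.

We show that a suitable parameter $t$ comes directly from the equation of Brown and Tutte~\cite{BT} for 2-connected maps. We treat that equation by the method of Bousquet-M\'elou and Jehanne~\cite{BMJ}, and differentiate it in the edge variable $q$ as well as in the catalytic variable. For the series $w$ of plane networks, with $x$ marking vertices, this gives
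\[
q=\frac{t(1-xt^2)^2}{(1+t)(1+xt)},\qquad q\,dw=t^2\,\frac{dq}{q}.
\]
Removing the root from 3-connected maps amounts to finding a primitive of $q\,dw$, and these two identities deliver that form already split into elementary fractions. This calculation replaces all the map enumeration in~\cite{CFKS}. Compared with~\cite{GN}, it replaces both the Mullin--Schellenberg formula, which becomes a by-product, and the machine integration. Our argument is algebraic: it does not give the combinatorial meaning of the logarithms, as that of~\cite{CFKS} does.

For the grammar, the closest earlier work is by Gagarin, Labelle, Leroux and Walsh~\cite{GLLW}. The bicoloured tree of Section~\ref{sec:tutte} is a variant of theirs, and rules~\eqref{eq:D} and~\eqref{eq:G2} below are due to them for simple graphs. We store every edge of the graph in a black node. Then graphs with one or two edges, bundles of parallel edges and the various types of adjacent bricks need no separate treatment. For pointed graphs we keep the idea of~\cite{CFKS} of using only the nodes that contain the marked vertex. The resulting labelled formula~\eqref{eq:B} was obtained by integration in~\cite{GN,GNR}.

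\medskip
\noindent\textbf{Outline.} Sections~\ref{sec:classes} to~\ref{sec:tutte} set up the notation, the dissymmetry lemma and the tree. Section~\ref{sec:grammar} proves the grammar, and Section~\ref{sec:series} turns it into equations. Section~\ref{sec:planar} treats planar graphs. Apart from elementary graph theory and the symbolic method, we assume only the classical structure results stated as Theorems~\ref{thm:tutte} and~\ref{thm:embed}.

\section{Graph classes and their series}\label{sec:classes}

Graphs have no loops but may have multiple edges. A graph is \emph{2-connected} if it is connected, has at least two vertices and has no cutvertex. It is \emph{3-connected} if it is simple, has at least four vertices and stays connected after the deletion of at most two vertices.

Classes are species~\cite{BLL} with labelled vertices and labelled edges. An object with $n$ labelled vertices and $m$ labelled edges contributes $x^ny^m/(n!\,m!)$ to the series $A(x,y)$ of its class $\cA$. An identity between classes means a bijection that commutes with relabelling, once negative terms are moved to the other side. It therefore holds for unlabelled objects as well.

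The class $\cA'$ is obtained by marking a vertex and removing its label. The class $\ovr{\cA}$ is obtained by choosing an oriented edge, the \emph{root}, erasing it and removing the labels of its ends, which become the \emph{poles} $0$ and $\infty$. Their series are
\[
A'=\partial_xA,\qquad \ovr A=\frac{2}{x^2}\,\partial_yA.
\]
We write $v$ for the one-vertex graph, $\ell$ for the graph with two vertices and one edge, and $\cR$ for the class of polygons of length at least $3$. Their series are $x$, $x^2y/2$ and
\[
R(x,y)=\frac12\Bigl(\log\frac1{1-xy}-xy-\frac{x^2y^2}{2}\Bigr).
\]
Among two-pole graphs, $1$ denotes the two bare poles and $e$ denotes one edge joining them. In a product or a set of two-pole graphs, the members share their poles.

The class $\cA\circ_v\cB$ is formed by attaching a pointed graph of $\cB$ at each labelled vertex of a graph of $\cA$. Its series is $A(xB,y)$. The class $\cA\circ_e\cB$ is formed by replacing each labelled edge by a two-pole graph of $\cB$. Its series is $A(x,B)$. In both cases the graph of $\cA$ is remembered. All our two-pole classes, and the bijections between them, respect the exchange of the poles, so $\circ_e$ requires no choice of orientations. The operations $\cB\mapsto\ell\circ_e\cB$, $\cB\mapsto\ell'\circ_e\cB$ and $\cA\mapsto\cA\circ_v\cB$ are additive, and we apply them to signed sums.

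\section{Dissymmetry for bicoloured trees}

We need only the easiest case of the dissymmetry theorem~\cite{BLL}. A tree is \emph{bicoloured} if its nodes are black or white and adjacent nodes have different colours.

\begin{lemma}\label{lem:diss}
Suppose that each object of a class $\cC$ carries a nonempty bicoloured tree, in a way compatible with relabelling. Let $\cC_{\rm node}$ and $\cC_{\rm edge}$ be the classes obtained by marking a node or an edge of that tree. Then $\cC=\cC_{\rm node}-\cC_{\rm edge}$.
\end{lemma}

\begin{proof}
Root the tree at its centre, taking the black end if the centre is an edge. Marking the root adds no information. Every other node corresponds to the edge joining it to its parent.
\end{proof}

\section{Tutte's decomposition: cores and hinges}\label{sec:tutte}

A \emph{bond} consists of two vertices joined by at least three edges. A \emph{core} is a polygon of $\cR$ or a 3-connected graph, and a \emph{brick} is a bond or a core. To \emph{glue} two bricks is to identify an edge of one with an edge of the other, together with their ends, and then erase that edge.

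\begin{theorem}[Tutte~\cite{Tutte}]\label{thm:tutte}
Glue bricks along a tree in which no two polygons and no two bonds are adjacent, using each edge of a brick at most once. The result is a 2-connected graph with at least three edges, and every such graph arises in exactly one way.
\end{theorem}

The \emph{3-connected components} of a graph are the 3-connected bricks of its blocks.

A \emph{hinge} consists of two vertices joined by any number of edges, possibly none. A \emph{hinge tree} is a bicoloured tree whose white nodes are cores and whose black nodes are hinges. The edges of each core are matched bijectively with its neighbours, and the ends of each such edge are identified with the two vertices of the corresponding hinge. We impose one condition:
\begin{quote}
$(\ast)$ An edgeless hinge has at least two neighbours, and if it has exactly two, they are not both polygons.
\end{quote}
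The \emph{graph} of a hinge tree is obtained by making the identifications and erasing all edges of the cores.

\begin{lemma}\label{lem:hinge}
Hinge trees correspond bijectively to 2-connected graphs. The nodes containing a given vertex form a subtree. The graph is simple if and only if every hinge has at most one edge.
\end{lemma}

\begin{proof}
Start from Tutte's tree. Turn each bond into a hinge by keeping its unglued edges. Insert an edgeless hinge between any two adjacent cores. For each unglued edge of a core, add a pendant hinge carrying that edge. The result satisfies~$(\ast)$.

Conversely, consider a hinge with $k$ edges and $d$ neighbours. If $k+d\ge3$, it is turned back into a bond. Otherwise, by~$(\ast)$, the pair $(k,d)$ is $(0,2)$, $(1,1)$, $(1,0)$ or $(2,0)$. The first two cases are the hinges we inserted. The last two are one-node trees, which account for the two 2-connected graphs with fewer than three edges.

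Vertices are identified only between adjacent nodes, which gives the second statement. If two hinges had the same pair of vertices, every node between them would contain that pair, and some core would have two parallel edges. Hence parallel edges of the graph lie in the same hinge.
\end{proof}

\section{The grammar}\label{sec:grammar}

Fix a class $\cG_3$ of 3-connected graphs. Let $\cG$ be the class of all graphs, or of all simple graphs, whose 3-connected components belong to $\cG_3$. We call such a family \emph{stable}. Let $\cG_1$ and $\cG_2$ be its connected and 2-connected subfamilies. By Lemma~\ref{lem:hinge}, the two cases differ only in the edges allowed in a hinge, which form the class
\[
\cE=\Set(e)\quad\text{(multiple edges allowed)},\qquad \cE=1+e\quad\text{(simple graphs)}.
\]

A \emph{network} is a two-pole graph with at least one edge such that adding a root between the poles gives a 2-connected graph whose 3-connected components are in $\cG_3$. In the simple case the network, without its root, must be simple. Let $\cD$ be the class of networks. A network is a \emph{branch} if the hinge containing its root has no other edge and exactly one neighbour. Branches form two classes: $\cS$, where this neighbour is a polygon, and $\cH$, where it is 3-connected.

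\begin{theorem}\label{thm:grammar}
Every stable family satisfies
\begin{gather}
\cG=\Set(\cG_1),\qquad \cG_1'=\Set(\cG_2'\circ_v\cG_1'),\qquad
\cG_1=(v+\cG_2-v\,\cG_2')\circ_v\cG_1',\label{eq:G1}\\
1+\cD=\cE\,\Set(\cS+\cH),\qquad \cS=\ovr{\cR}\circ_e(\cD-\cS),\qquad
\cH=\ovr{\cG_3}\circ_e\cD,\label{eq:D}\\
\cG_2=\cG_3\circ_e\cD+\cR\circ_e(\cD-\cS)+\ell\circ_e\cJ,\label{eq:G2}\\
\cG_2'=\cG_3'\circ_e\cD+\cR'\circ_e(\cD-\cS)+\ell'\circ_e\cJ,\label{eq:G2p}
\end{gather}
where $\cJ=\cD-(\cS+\cH)(1+\cD)+\cS^2-\Set_2(\cS)$.
\end{theorem}

\begin{proof}
The rules~\eqref{eq:G1} are classical~\cite{BLL}. A graph is a set of connected graphs. A pointed connected graph is a set of blocks sharing the marked vertex, with a pointed connected graph attached at each of their other vertices. The third rule is Lemma~\ref{lem:diss} for the incidence tree of vertices and blocks. Its three terms mark a vertex, a block and an incidence.

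The hinge containing the root of a network carries a member of $\cE$ and a set of branches, not both empty. This is the first rule in~\eqref{eq:D}. Next, cut any edge of a hinge tree. The side containing the core is a branch, and the side containing the hinge is a network. Conversely, by~$(\ast)$, a branch and a network can be joined in this way unless both belong to $\cS$. Thus an edge of a 3-connected core carries any member of $\cD$, and an edge of a polygon carries any member of $\cD-\cS$. This gives the rest of~\eqref{eq:D}.

The same description gives the graphs of $\cG_2$ with a mark in their hinge tree:
\[
\begin{array}{ll}
\text{marked core:}&\cG_3\circ_e\cD+\cR\circ_e(\cD-\cS),\\[2pt]
\text{marked hinge:}&\ell\circ_e\bigl(\cD-\cS-\cH-\Set_2(\cS)\bigr),\\[2pt]
\text{marked tree edge:}&\ell\circ_e\bigl((\cS+\cH)\cD-\cS^2\bigr).
\end{array}
\]
In the second line we have removed from $\cE\,\Set(\cS+\cH)$ the configurations forbidden by~$(\ast)$, namely $1$, $\cS+\cH$ and $\Set_2(\cS)$. Lemma~\ref{lem:diss} gives~\eqref{eq:G2}.

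For a pointed graph, apply Lemma~\ref{lem:diss} to the subtree of nodes containing the marked vertex. A tree edge belongs to this subtree exactly when its hinge does. So in each line above, the marked vertex is a vertex of the graph to the left of $\circ_e$. This replaces $\cG_3,\cR,\ell$ by $\cG_3',\cR',\ell'$ and gives~\eqref{eq:G2p}.
\end{proof}

\begin{remark}
Expanding $\cJ$ gives the grammar as it is displayed in~\cite{CFKS}. Put $\cP=\cD-e-\cS-\cH$. Within $\cE\,\Set(\cS+\cH)$, let $\cN$ consist of the objects with at least three members (edges or branches), and $\cN_0$ of those with one or two edges and no branch. Then
\[
\cD-\cS-\cH-\Set_2(\cS)=\cN_0+\cN+e(\cS+\cH)+\cS\cH+\Set_2(\cH),
\]
and therefore
\[
\cJ=\cN_0+\cN-\cS\cP-\cS\cH-\cP\cH-\cH^2+\Set_2(\cH).
\]
Under $\ell\circ_e$ these terms become the classes called $\epsilon$, $\cB_M$, $\cB_{R-M}$, $\cB_{R-T}$, $\cB_{M-T}$, $\cB_{T\to T}$ and $\cB_{T-T}$ there. Under $\ell'\circ_e$ they become the corresponding pointed classes.
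\end{remark}

\section{Application: from the 3-connected series to the whole family}\label{sec:series}

\begin{definition}[\cite{CFKS}]
Rational power series, $\exp$ and $\log$ are \emph{analytically specified}. So is, inductively, a series $F_1$ uniquely determined by a finite system of equations $F_i=\Phi_i(H_{i,1},\dots,H_{i,k_i})$, where each $\Phi_i$ is analytically specified and each $H_{i,j}$ is either an unknown or an analytically specified series.
\end{definition}

Let $E(y)$ be the series of $\cE$, that is, $\exp(y)$ or $1+y$. Define three series in $x$ and $w$:
\begin{align}
Q&=\ovr{G_3}(x,w)+\frac{xw^2}{1+xw},\label{eq:Q}\\
A&=G_3'(x,w)+\frac{x^2w^3}{2(1+xw)}+x\bigl(w-(1+w)Q\bigr),\label{eq:A}\\
B&=G_3(x,w)+\frac{\log(1+xw)-xw}{2}+\frac{x^2w^2}{4}+\frac{x^2}{2}\bigl(w-(1+w)Q\bigr).\label{eq:B}
\end{align}

\begin{theorem}\label{thm:transfer}
The series of a stable family is $G(z,y)=\exp(x+B-xA)$, where $x$ and $w$ are the unique series in $z,y$ without constant term such that
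\begin{equation}\label{eq:system}
x=z\exp A(x,w),\qquad w=E(y)\exp Q(x,w)-1.
\end{equation}
If $G_3$ is analytically specified, then so is $G$.
\end{theorem}

\begin{proof}
Put $w=D(x,y)$ and $r=x(w-S)$. The rule for $\cS$ reads $xS=r^2/(1-r)$, so $r=xw/(1+xw)$ and $xS=xw-r=xwr$. Hence $S+H=Q$, and the rule for $\cD$ is the second equation of~\eqref{eq:system}. Moreover $J=w-(1+w)Q+S^2/2$, and
\begin{align*}
R(x,w-S)+\frac{x^2S^2}{4}&=\frac{\log(1+xw)-r}{2}+\frac{(xw-r)^2-r^2}{4}
=\frac{\log(1+xw)-xw}{2}+\frac{x^2w^2}{4},\\
R'(x,w-S)+\frac{xS^2}{2}&=\frac{r^2w}{2}+\frac{xw^2r^2}{2}=\frac{x^2w^3}{2(1+xw)}.
\end{align*}
So~\eqref{eq:G2} and~\eqref{eq:G2p} give $G_2(x,y)=B(x,w)$ and $G_2'(x,y)=A(x,w)$. With $x=zG_1'(z,y)$, the rules~\eqref{eq:G1} give the first equation of~\eqref{eq:system} and the expression for $G$. Since $Q$ has no term of degree less than $2$, the system determines $x$ and $w$ by induction on the total degree.

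For the last statement, we must check that $G_3'$ and $\ovr{G_3}$ are specified when $G_3$ is. If $f$ and $g\ne0$ are specified and $f/g$ is a power series, then $f/g$ is specified, being the unique solution of $F=F+f-gF$. A partial derivative is the value at $h=0$ of such a quotient, for instance of $(f(x+h,w)-f(x,w))/h$. This covers both $G_3'$ and $\ovr{G_3}$.
\end{proof}

\section{An analytic specification for labelled planar graphs}\label{sec:planar}

\begin{theorem}\label{thm:planar}
The series of labelled planar graphs, counted by vertices and edges, is analytically specified. This holds with or without multiple edges.
\end{theorem}

From now on $\cG_3$ is the class of 3-connected planar graphs. We decompose embedded networks in two ways. The hinge tree relates their series to $\ovr{G_3}$, and the removal of one edge determines that series. We then read off $G_3$.

\subsection{Plane networks}

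Embeddings are in the oriented sphere, up to orientation-preserving homeomorphism.

\begin{theorem}[Whitney~\cite{Whitney}, Mac Lane~\cite{MacLane}; see also~\cite{DBT}]\label{thm:embed}
A graph is planar if and only if its 3-connected components are planar. The embeddings of a labelled 2-connected graph with at least three edges correspond bijectively to the choices of an embedding for each brick. A polygon has one embedding, a 3-connected planar graph has two, and a bond has one for each cyclic order of its edges.
\end{theorem}

In particular, planar graphs form a stable family. A \emph{plane network} is a network, with multiple edges allowed, that is embedded together with its root. Let $w=w(x,q)$ be the series of plane networks, where $x$ marks the vertices other than the poles and $q$ marks the edges other than the root. A rooted map has no nontrivial automorphism, so $w$ is also the ordinary series of unlabelled plane networks.

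By Theorem~\ref{thm:embed}, the rules~\eqref{eq:D} apply to plane networks with two changes. Each 3-connected core counts twice, and the edges and branches at the root hinge form a sequence instead of a set. Thus
\[
1+w=\frac{1}{1-q-S-H},\qquad S=\frac{xw^2}{1+xw},\qquad H=2\,\ovr{G_3}(x,w),
\]
which is the classical relation
\begin{equation}\label{eq:rooted}
2\,\ovr{G_3}(x,w)=\varphi(w)-q,\qquad\text{where}\quad
\varphi(s)=\frac{s}{1+s}-\frac{xs^2}{1+xs}.
\end{equation}

\subsection{Removing one edge}

Draw a plane network with the pole $0$ on the left, the pole $\infty$ on the right, and the face that contained the root as outer face. In a 2-connected map with at least two edges every face is bounded by a cycle. So the upper and lower boundaries of the network are paths from $0$ to $\infty$. Let $W(u)\in\mathbb Q[x,u][[q]]$ be the refinement of $w$ in which $u$ marks the length of the upper boundary. Then $W(1)=w$.

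A plane network is a chain of 2-connected plane networks, with one new vertex at each junction. The 2-connected ones therefore have series $W/(1+xW)$. One of them is the single edge, of weight $qu$.

Any other is bounded by a cycle. Take the first edge of its lower boundary as a new root, oriented away from $0$. This gives a plane network with one edge fewer and the same number of vertices, whose upper boundary is the rest of the cycle. Conversely, take any plane network, with upper boundary of length $k$. Draw its root below it as an ordinary edge, and choose as the pole $\infty$ any of the $k$ vertices other than $0$ on the upper boundary. This replaces the weight $u^k$ by $q(u+\dots+u^k)$. We obtain a form of the equation of Brown and Tutte~\cite{BT}:
\begin{equation}\label{eq:BT}
\frac{W}{1+xW}=qu+\frac{qu}{u-1}\,(W-w).
\end{equation}

\subsection{The parameter $t$}

\begin{lemma}\label{lem:t}
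There is a series $t=q+O(q^2)$ in $\mathbb Q[x][[q]]$ such that
\begin{equation}\label{eq:param}
q=\frac{t(1-xt^2)^2}{(1+t)(1+xt)},\qquad w=t-\frac{xt^4}{q},\qquad
\partial_qw=\frac{t^2}{q^2}.
\end{equation}
\end{lemma}

\begin{proof}
When~\eqref{eq:BT} is differentiated with respect to $u$ or $q$, the derivative of $W$ appears with the coefficient
\[
\frac1{(1+xW)^2}-\frac{qu}{u-1}.
\]
We choose $u$ so that this coefficient vanishes. The equations
\begin{equation}\label{eq:U}
U=1+qU(1+xV)^2,\qquad V=W(U)
\end{equation}
define series $U,V\in\mathbb Q[x][[q]]$ by induction on the degree in $q$, and $U-1=q+O(q^2)$ is nonzero. At $u=U$, the derivative of~\eqref{eq:BT} in $u$ reduces to $0=q-q(V-w)/(U-1)^2$. Hence
\begin{equation}\label{eq:Vw}
V-w=(U-1)^2.
\end{equation}
Using this, equation~\eqref{eq:BT} itself and its derivative in $q$ reduce at $u=U$ to
\[
\frac{V}{1+xV}=qU^2,\qquad 0=U^2-\frac{\partial_qw}{(1+xV)^2}.
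\]
Put $t=qU(1+xV)$. These two equations say that $V=tU$ and $\partial_qw=t^2/q^2$.

Now~\eqref{eq:U} becomes $U-1=t(1+xV)=t+xt^2U$, so
\[
U=\frac{1+t}{1-xt^2},\qquad 1+xV=\frac{1+xt}{1-xt^2}.
\]
The definition of $t$ then gives the formula for $q$. Finally, by~\eqref{eq:Vw},
\[
w-t=(U-1)\bigl(t-(U-1)\bigr)=-t(1+xV)\cdot xt^2U=-xt^4/q.\qedhere
\]
\end{proof}

\subsection{The series of 3-connected planar graphs}

\begin{proposition}\label{prop:G3}
Let $t=t(x,w)$ be the unique series without constant term such that
\begin{equation}\label{eq:t}
t=w+\frac{xt^3(1+t)(1+xt)}{(1-xt^2)^2}.
\end{equation}
The series of rooted, unrooted and vertex-pointed 3-connected planar graphs are given by
\begin{align}
2\,\ovr{G_3}(x,w)&=\frac{w}{1+w}-\frac{xw^2}{1+xw}-\frac{t(1-xt^2)^2}{(1+t)(1+xt)},\label{eq:G3r}\\[4pt]
4\,G_3(x,w)&=x^2\log\frac{1+t}{1+w}+\log\frac{1+xt}{1+xw}-2x\log(1-xt^2)\notag\\
&\qquad-x(1+x)(t-w)-\frac{x^2}{2}(3t^2+w^2),\label{eq:G3}\\[4pt]
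4\,G_3'(x,w)&=2x\log\frac{1+t}{1+w}-2\log(1-xt^2)-2x(t+t^2-w)\notag\\
&\qquad+\frac{x^2t^3(1+t)}{1+xt}-\frac{x^2w^3}{1+xw}.\label{eq:G3p}
\end{align}
\end{proposition}

\begin{proof}
The series $t$ and $w$ of Lemma~\ref{lem:t} are both $q+O(q^2)$, so either can replace $q$ as independent variable. Then~\eqref{eq:param} gives~\eqref{eq:t}, and~\eqref{eq:rooted} gives~\eqref{eq:G3r}.

Keep $x$ fixed. By the third identity of~\eqref{eq:param} and the logarithmic derivative of the first,
\begin{equation}\label{eq:key}
q\,dw=t^2\,\frac{dq}{q}=\Bigl(\varphi(t)-\frac{4xt^3}{1-xt^2}\Bigr)dt.
\end{equation}
Since $4\,\partial_wG_3=2x^2\,\ovr{G_3}$, relation~\eqref{eq:rooted} becomes
\[
4\,dG_3=x^2\varphi(w)\,dw-x^2\varphi(t)\,dt+\frac{4x^3t^3}{1-xt^2}\,dt.
\]
Now $x^2\varphi(s)$ is the derivative in $s$ of
\[
F(s)=x(1+x)s-\tfrac12x^2s^2-x^2\log(1+s)-\log(1+xs).
\]
Both $G_3$ and $t$ vanish at $w=0$, so
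\[
4\,G_3=F(w)-F(t)-2x\log(1-xt^2)-2x^2t^2,
\]
which is~\eqref{eq:G3}.

The last formula follows from the chain rule. Let $\Lambda(x,w,t)$ be the right side of~\eqref{eq:G3}, and let $\omega(x,t)=t-xt^4/q$, with $q$ given by~\eqref{eq:param}. At fixed $w$ we have $\partial_xt=-\partial_x\omega/\partial_t\omega$, and~\eqref{eq:key} shows that $\partial_t\Lambda=-x^2q\,\partial_t\omega$. Hence
\[
4\,G_3'=\partial_x\Lambda+x^2q\,\partial_x\omega
=\partial_x\Lambda-x^2t^4\Bigl(1+\frac{xt}{1+xt}+\frac{2xt^2}{1-xt^2}\Bigr).
\]
Substituting
\begin{align*}
\partial_x\Lambda={}&2x\log\frac{1+t}{1+w}-2\log(1-xt^2)-2x(t-w)-4xt^2\\
&+\frac{2xt^2}{1-xt^2}+\frac{x^2t^3}{1+xt}-\frac{x^2w^3}{1+xw}
\end{align*}
gives~\eqref{eq:G3p}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Equation~\eqref{eq:t} specifies $t$, so~\eqref{eq:G3r}--\eqref{eq:G3p} specify the three series needed in~\eqref{eq:Q}--\eqref{eq:B}. Theorem~\ref{thm:transfer} then specifies $G$.
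\end{proof}

\begin{remark}
Expanding~\eqref{eq:G3} gives $G_3=x^4w^6/24+x^5w^8/8+O(w^9)$. These terms count the tetrahedron and the wheel with four spokes.

The expressions in~\cite{CFKS,MS} use two series defined by $\gamma_1=xw(1+\gamma_2)^2$ and $\gamma_2=w(1+\gamma_1)^2$. With $\sigma=1+\gamma_1+\gamma_2$, our parameter is
\[
t=\frac{w(1+\gamma_1)(1+\gamma_2)}{\sigma}.
\]
Indeed, this series satisfies
\[
xt^2=\frac{\gamma_1\gamma_2}{\sigma^2},\qquad
1+t=\frac{\sigma(1-xt^2)}{1+\gamma_1},\qquad
1+xt=\frac{\sigma(1-xt^2)}{1+\gamma_2},
\]
and hence~\eqref{eq:t}. It follows that $q=\gamma_1\gamma_2/(xw\sigma^3)$, which turns~\eqref{eq:G3r} into the formula of Mullin and Schellenberg.
\end{remark}

\end{document}
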